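\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\ZZ{\mathbb Z}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\scrD{\mathscr D}
\def\scrE{\mathscr E}
\def\Ha{\mathscr H}
\def\scrP{\mathscr P}
\def\kerb{\mathscr K}
\def\trb{\mathscr T}
\def\Rat{\mathfrak R}
\def\mm{\mathfrak m}
\def\sp{\mathfrak s}
\def\eps{\varepsilon}
\def\set#1{\{#1\}}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The kernel bundle without a spectral gap]{The kernel bundle of a holomorphic Fredholm family without a spectral gap}
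\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\scrP_y(\sigma)$ be a family of Fredholm operators, smooth in a point $y$ of a compact manifold $\Y$ and holomorphic in $\sigma$. Krainer and Mendoza showed that the singular parts of the meromorphic $\phi$ with $\scrP_y\phi$ holomorphic form a vector bundle over $\Y$, provided that no pole can leave the region under consideration. We drop this hypothesis. Given a closed set $\Lambda\subsetneq\C$, we prove that the spaces of singular parts at the points near $\Lambda$ are the generalized eigenspaces of a smooth bundle of rational functions if and only if an index in $K_c(\Y\times\Lambda)$ vanishes. This holds if and only if $\scrP$ is stably equivalent near $\Lambda$ to $\sigma-T_y$ for a smooth matrix function $T$. The index vanishes for every elliptic wedge operator over a closed edge, so every such operator has a completed trace bundle for every weight.
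\end{abstract}

\maketitle

\section{Introduction}

Boundary conditions for a degenerate elliptic operator are imposed on the leading terms in the asymptotic expansions of solutions. At a conical point these terms span a finite-dimensional space (Kondrat$'$ev \cite{Kond67}, Melrose \cite{Mel93}). Along an edge $\Y$ there is one such space for each point of $\Y$ (Mazzeo \cite{Maz91}), and the exponents move and collide as the point varies. Local bases that remain smooth through collisions were found by Costabel and Dauge \cite{CD93} and Schmutzler \cite{Schm92}. Krainer and Mendoza \cite{KM13} then proved that the spaces form a smooth vector bundle, the trace bundle, under a gap hypothesis: no exponent may reach the boundary of the relevant weight strip. This hypothesis, or a stronger one, is retained in the later work on boundary value problems \cite{KM16,MV14}. Our purpose is to remove it.

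To describe the difficulty, let $x\geq0$ be the distance to the edge, let $y\in\Y$, and let $z$ range over a closed manifold $\Z$. A wedge operator of order $m$ has the form $A=x^{-m}P$ with
\begin{equation}\label{LocalP}
P=\sum_{k+|\alpha|+|\beta|\leq m}a_{k\alpha\beta}(x,y,z)(xD_x)^k(xD_y)^\alpha D_z^\beta.
\end{equation}
If $A$ is elliptic, then its indicial family
\begin{equation}\label{Indicial}
\scrP_y(\sigma)=\sum_{k+|\beta|\leq m}a_{k0\beta}(0,y,z)\sigma^kD_z^\beta
\end{equation}
is invertible except when $\sigma$ belongs to a discrete set, the set of indicial roots at $y$. The traces at $y$ for a weight $\gamma$ are the solutions of $\scrP_y(xD_x)u=0$ that are finite sums of terms $a(z)x^{i\sigma}\log^jx$ with $\gamma-m<\Im\sigma<\gamma$. The gap hypothesis asks that the two lines bounding this strip be free of roots for all $y$ at once. A single $y$ excludes only a discrete set of weights. As $y$ moves, however, the excluded weights sweep out intervals, and these can fill the real line. In the example of Section~\ref{sec-Example} the roots are $\pm i(k+y)$ with $k\in\ZZ$ and $y\in\R/\ZZ$, so no weight is admissible, not even one that depends continuously on $y$.

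When a root leaves the strip the dimension of the trace space can change, so the trace spaces themselves need not form a bundle. We look instead for a smooth bundle of finite rank, made of sums of the same type and invariant under $xD_x$, whose terms with exponents in or near the strip are exactly the true ones. The remaining terms are auxiliary. They continue a root after it has left the strip, and may bring it back as a different root. We call such a bundle a completion. Our main result, Theorem~\ref{Main}, concerns a general holomorphic Fredholm family and a closed set $\Lambda$ in place of the strip. It says that a completion exists if and only if the index of the family in $K_c(\Y\times\Lambda)$ vanishes, and that the auxiliary exponents can then be kept arbitrarily close to $\Lambda$. For elliptic wedge operators the index turns out to vanish always. This gives the conclusion of \cite[Theorem~6.3]{KM13}, in completed form, with no condition on the indicial roots. A completion is not unique, and the example shows that in general it has to contain terms that are not solutions.

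Apart from \cite{KM13}, the closest earlier result is the theorem of Melrose and Piazza \cite{MP97} that a family of Dirac operators has a spectral section if and only if its index in $K^1(\Y)$ vanishes; see \cite{Pro20,DGM26} for later versions. It concerns linear pencils of self-adjoint operators, and it is the model for our statement. That a vanishing index allows a family to be perturbed to an invertible one is also a familiar principle, see for instance \cite{MR06}. The new issue here is that the perturbation must be holomorphic and must leave every singular part near $\Lambda$ exactly as it is, with no spectral theorem available. Exponents that cross weight lines are admitted in the calculus of variable discrete asymptotics (Schulze and Volpato \cite{SV10}), which works with families of analytic functionals in place of a bundle of finite rank. The linearization of a single holomorphic operator function is classical \cite{GKL78,KMR81}. Recently Balicki, Embree and Gugercin \cite{BEG26} obtained a Keldysh decomposition for matrix functions depending analytically on a parameter, with a fixed number of eigenvalues in the region. In formula \eqref{Keldysh} below the parameter is smooth and that number may vary.

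\medskip
Section~\ref{sec-SetUp} fixes the class of families and recalls the index. The main theorem is stated in Section~\ref{sec-Completed}. Section~\ref{sec-Frames} gives a short proof of the theorem of Krainer and Mendoza in the generality that we need, with no Hilbert structure and no assumption on adjoints. In Section~\ref{sec-Linearization} we show that a completion linearizes the family, which forces the index to vanish. The converse, proved in Section~\ref{sec-Construction}, is the central step. It combines divisibility by a global Weierstrass polynomial with a device taken from the proof of periodicity by Atiyah and Bott \cite{AB64}, that of approximating by rational functions and clearing denominators. The last two sections contain the application to wedge operators and the example.

\section{Set up}\label{sec-SetUp}

Let $\Y$ be a connected manifold, possibly with boundary. We work with bundles of complex Fr\'echet spaces. This accommodates the spaces of sections along the fibers of a fibration, whose natural transition maps are in general not norm continuous on Sobolev spaces.

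A family $G(w)$ of continuous linear maps between Fr\'echet spaces, parametrized by a manifold, is called smooth if $w\mapsto G(w)u$ is $C^\infty$ for every $u$. By the Banach--Steinhaus theorem such a family takes smooth functions to smooth functions, so compositions of smooth families are smooth. For Banach spaces the notion agrees with smoothness in norm. Bundles are understood to have smooth transition families, and smooth isomorphisms to have smooth inverses. We use the same letter for a bundle and its pull-backs, and write $\C^n$ also for the trivial bundle. An injective smooth homomorphism defined on a bundle of finite rank has a smooth left inverse: the Hahn--Banach theorem gives one locally, and a partition of unity glues these.

Let $\scrD,\Ha\to\Y$ be two bundles, pulled back to some manifold over $\Y$. A homomorphism $\scrD\to\Ha$ has finite rank if locally it is a product $J\ell$ with $\ell:\scrD\to\C^k$ and $J:\C^k\to\Ha$ smooth. If $Q:\scrD\to\Ha$ is a smooth isomorphism, put $\mm=1-\ell Q^{-1}J$. Then $\ell$ maps the kernel of $Q-J\ell$ isomorphically onto that of the matrix $\mm$, and where $\det\mm\neq0$ we have
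\begin{equation}\label{Woodbury}
(Q-J\ell)^{-1}=Q^{-1}+Q^{-1}J\mm^{-1}\ell Q^{-1}.
\end{equation}

\begin{definition}\label{Fredholm}
A smooth homomorphism $\scrP:\scrD\to\Ha$ is a Fredholm family if near each point, in suitable trivializations, $\scrP=Q-J\ell$ with $Q$ a smooth isomorphism and $J$, $\ell$ constant. The set where $\scrP$ is not bijective is denoted $\sing(\scrP)$.
\end{definition}

For Banach bundles these are just the smooth families of Fredholm operators of index $0$. By \eqref{Woodbury}, $\sing(\scrP)$ is locally the zero set of $\det\mm$, the inverse is smooth off this closed set, and $\scrP$ is bijective wherever it is injective. If $F$ is smooth and of finite rank, then $\scrP+F$ is again a Fredholm family. Indeed, adding a constant operator of finite rank makes it bijective at a given point, and \eqref{Woodbury} then gives a smooth inverse nearby.

We recall the index of Atiyah and J\"anich \cite[Appendix]{At67}. Let $Z$ be a closed subset of the parameter manifold such that $Z\cap\sing(\scrP)$ is compact. Call a smooth $J:\C^n\to\Ha$ transversal if the ranges of $\scrP$ and $J$ span $\Ha$ at every point of $Z$. By compactness there is such a $J$, and it may be taken to depend only on $y\in\Y$. Over $Z$ put
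\begin{equation*}
V=\set{(u,a)\in\scrD\oplus\C^n:\scrP u=Ja},\qquad M(u,a)=a.
\end{equation*}
If locally $\scrP=Q-J_0\ell_0$, then $(u,a)\mapsto(\ell_0u,a)$ identifies $V$ with the kernel of the matrix $[\,\mm,\ -\ell_0Q^{-1}J\,]$, and transversality means that this matrix is surjective. So transversality is an open condition and $V$ is a vector bundle of rank $n$. The map $M$ is bijective off $\sing(\scrP)$, so we obtain a class in $K$-theory with compact supports,
\begin{equation*}
\ind_Z\scrP=[V,\C^n,M]\in K_c(Z).
\end{equation*}
If $k$ columns are appended to $J$, the new bundle is an extension of $\C^k$ by $V$. After a choice of splitting, the new map is
\begin{equation}\label{Enlarge}
\begin{bmatrix}1&*\\0&1\end{bmatrix}\begin{bmatrix}M&0\\0&1\end{bmatrix}:V\oplus\C^k\to\C^{n+k}.
\end{equation}
Hence the class does not depend on $J$. It is unchanged if $\scrP$ is composed with smooth isomorphisms or if an identity is added as a direct summand. It is compatible with restriction to closed subsets, and is therefore invariant under homotopies whose singular sets stay in a compact part of $Z$. If $Z\cap\sing(\scrP)$ lies in an open set $O\subset Z$, then the class is in the image of $K_c(O)$.

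We will also use the following standard fact, which is \cite[Chapter~II, \S2]{Kar78} applied to $(\overline O,\partial O)$ for a large relatively compact open set $O\subset Z$.
\begin{equation}\label{KFact}
\parbox{310pt}{If $[V,\C^n,M]=0$ in $K_c(Z)$, then for some $k$ there is a continuous isomorphism $V\oplus\C^k\to\C^{n+k}$ over $Z$ that equals $M\oplus1$ outside a compact set.}
\end{equation}

A function or homomorphism on an open subset of $\Y\times\C$ is called \emph{regular} if it is smooth in $(y,\sigma)$ and holomorphic in $\sigma$. From now on $\Sigma\subset\C$ is open and $\scrP:\scrD\to\Ha$ is a regular Fredholm family over $\Y\times\Sigma$. As in \cite{KM13}, we write $\sing_e(\scrP)$ for its singular set and $\sing_b(\scrP_y)\subset\Sigma$ for the slice at $y$. The local objects $Q^{-1}$ and $\mm$ of Definition~\ref{Fredholm} are then regular.

\section{The completed kernel bundle}\label{sec-Completed}

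For a Fr\'echet space $X$ let $\Rat_{\sigma_0}(X)$ be the space of finite sums $\sum_{j\geq1}u_j(\sigma-\sigma_0)^{-j}$ with $u_j\in X$. The sum $\Rat(X)$ of these spaces consists of the rational functions that vanish at infinity. If $f$ is meromorphic near the closure of a bounded open set $\Omega$ with smooth boundary, and has no pole on $\partial\Omega$, then the sum of its singular parts in $\Omega$ is
\begin{equation*}
\sp_\Omega f(\sigma)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{f(\zeta)}{\sigma-\zeta}\,d\zeta,\qquad\sigma\notin\overline\Omega.
\end{equation*}
For $\phi\in\Rat(X)$ define
\begin{equation*}
C\phi=\lim_{\sigma\to\infty}\sigma\phi(\sigma),\qquad(T\phi)(\sigma)=\sigma\phi(\sigma)-C\phi.
\end{equation*}
The coefficients of the Laurent series of $\phi$ at infinity are the $CT^j\phi$, $j\geq0$. The operator $T-\sigma_0$ preserves $\Rat_{\sigma_0}(X)$ and lowers the order of the pole. So if $\scrE_y\subset\Rat(\scrD_y)$ is finite-dimensional and $T$-invariant, then the generalized eigenspaces of $T_y=T|_{\scrE_y}$ are the spaces
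\begin{equation*}
\scrE_{y,\sigma_0}=\scrE_y\cap\Rat_{\sigma_0}(\scrD_y),
\end{equation*}
and $\phi(\sigma)=C(\sigma-T_y)^{-1}\phi$ for $\phi\in\scrE_y$.

\begin{definition}
A meromorphic bundle is a smooth vector bundle $\scrE\to\Y$ of finite rank whose fibers are $T$-invariant subspaces $\scrE_y\subset\Rat(\scrD_y)$, such that $T:\scrE\to\scrE$ and $C:\scrE\to\scrD$ are smooth. Its polar set is $\set{(y,\sigma):\sigma\in\spec T_y}$.
\end{definition}

If $\scrE$ has rank $N$, then $\phi\mapsto(CT^j\phi)_{0\leq j<N}$ is injective by the Cayley--Hamilton theorem. Hence there are smooth $L_j:\scrD\to\scrE$ such that
\begin{equation}\label{LeftInverse}
\sum_{j=0}^{N-1}L_jCT^j=1.
\end{equation}

\begin{lemma}\label{Sections}
For a section $\phi$ of a meromorphic bundle the following are equivalent: $\phi$ is smooth; the $\scrD$-valued function $(y,\sigma)\mapsto\phi(y)(\sigma)$ is smooth off the polar set; every $CT^j\phi$ is a smooth section of $\scrD$. In particular, the smooth structure is determined by the fibers.
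\end{lemma}

\begin{proof}
The first condition implies the second because $\phi(\sigma)=C(\sigma-T)^{-1}\phi$. The second implies the third by integration over a large circle. The third implies the first by \eqref{LeftInverse}.
\end{proof}

For $\sigma_0\in\Sigma$ and $\Omega\subset\Sigma$ let
\begin{gather*}
\kerb_{y,\sigma_0}=\set{\phi\in\Rat_{\sigma_0}(\scrD_y):\scrP_y\phi\text{ is holomorphic at }\sigma_0},\\
\kerb_y(\Omega)=\bigoplus_{\sigma_0\in\Omega}\kerb_{y,\sigma_0}.
\end{gather*}
These spaces are $T$-invariant, and $\kerb_{y,\sigma_0}\neq0$ exactly when $\sigma_0\in\sing_b(\scrP_y)$.

\begin{theorem}\label{Gap}
Let $\Omega\subset\Sigma$ be open and suppose that
\begin{equation}\label{GapCondition}
\text{the projection }\sing_e(\scrP)\cap(\Y\times\Omega)\to\Y\text{ is proper.}
\end{equation}
Then the spaces $\kerb_y(\Omega)$ form a meromorphic bundle $\kerb(\Omega)$.
\end{theorem}

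In view of Lemma~\ref{Sections}, this is \cite[Theorem~3.2]{KM13} extended to Fr\'echet bundles. The hypothesis there is that the singular set has finite slices and is closed in $\Y\times\C$. For bounded $\Omega$ this is \eqref{GapCondition}. For unbounded $\Omega$ it must be read as \eqref{GapCondition}, as the family $1-y\sigma$ on $\R\times\C$ shows.

We now give up \eqref{GapCondition} and assume only the following.
\begin{equation}\label{Standing}
\parbox{310pt}{$\Y$ is compact and each $\sing_b(\scrP_y)$ is discrete. The set $\Lambda\subset\Sigma$ is a nonempty closed proper subset of $\C$, and $\sing_e(\scrP)\cap(\Y\times\Lambda)$ is compact.}
\end{equation}
The last condition is automatic if $\Lambda$ is compact. Singular points may enter and leave $\Lambda$ freely.

\begin{definition}
A completion of the kernel of $\scrP$ along $\Lambda$ is a meromorphic bundle $\scrE$ such that, for some open set $W$ with $\Lambda\subset W\subset\Sigma$,
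\begin{equation}\label{Agree}
\scrE_{y,\sigma_0}=\kerb_{y,\sigma_0}\quad\text{for all }(y,\sigma_0)\in\Y\times W.
\end{equation}
\end{definition}

\begin{theorem}\label{Main}
Assume \eqref{Standing} and let the fibers of $\scrD$ be infinite-dimensional. The following are equivalent.
\begin{enumerate}
\item[(i)] $\ind_{\Y\times\Lambda}\scrP=0$ in $K_c(\Y\times\Lambda)$.
\item[(ii)] The kernel of $\scrP$ has a completion along $\Lambda$.
\item[(iii)] There are a smooth vector bundle $\scrE\to\Y$ of finite rank, a smooth endomorphism $T$ of $\scrE$, and regular isomorphisms $G_1$, $G_2$ near $\Y\times\Lambda$ such that
\begin{equation}\label{NormalForm}
\scrP_y(\sigma)\oplus1_\scrE=G_1(y,\sigma)\big(1_\Ha\oplus(\sigma-T_y)\big)G_2(y,\sigma).
\end{equation}
\end{enumerate}
If they hold and $W_0$ is any neighborhood of $\Lambda$, then in \textup{(ii)} and \textup{(iii)} the bundle $\scrE$ can be chosen trivial, with $\spec T_y\subset W_0$ for all $y$.
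\end{theorem}

Thus a single finite system of smooth families of rational functions is a basis of $\scrE_y$ for every $y$, and $\kerb_y(\Lambda)$ is the spectral subspace of the matrix $T_y$ belonging to $\Lambda$. If an open set $\Omega\subset\Lambda$ satisfies \eqref{GapCondition}, then the kernel bundle $\kerb(\Omega)$ is a spectral subbundle of every completion. Finite-dimensional fibers are covered after adding the identity of an infinite-dimensional Hilbert space to $\scrP$, which changes neither the index nor the spaces $\kerb_{y,\sigma_0}$.

We prove Theorem~\ref{Gap} in the next section, the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) in Section~\ref{sec-Linearization}, and (i)$\Rightarrow$(ii) with the final assertion in Section~\ref{sec-Construction}.

\section{Frames in the presence of a gap}\label{sec-Frames}

As in \cite{KM13}, we reduce to a matrix function. We then use a contour integral projection of the kind familiar from \cite{GKL78,KMR81}.

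\begin{proof}[Proof of Theorem~\ref{Gap}]
By Lemma~\ref{Sections} it suffices to work near a point $y_0$. The set $\sing_b(\scrP_{y_0})\cap\Omega$ is compact and is locally the zero set of a holomorphic function. Its set of accumulation points is thus compact and open, hence empty, so the set is finite. About each of its points choose concentric discs $D'\Subset D\Subset\Omega$, the larger ones having disjoint closures. Take these discs and a connected neighborhood $U$ of $y_0$ so small that $\scrP=Q-J\ell$ near each $U\times\overline D$ as in Definition~\ref{Fredholm}. By \eqref{GapCondition} we may also assume that $\sing_b(\scrP_y)\cap\Omega$ lies in the union of the discs $D'$ for $y\in U$. It is then enough to treat one disc.

Let $\mathfrak K_y$ be the space of $\psi\in\Rat(\C^k)$ with poles in $D$ such that $\mm(y,\cdot)\psi$ is holomorphic in $D$. If $\phi\in\kerb_y(D)$ and $f=\scrP\phi$, then $\phi=Q^{-1}f+Q^{-1}J\ell\phi$. So $\psi=\ell\phi$ satisfies $\mm\psi=\ell Q^{-1}f$, and
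\begin{equation}\label{Lift}
\phi=\sp_D(Q^{-1}J\psi).
\end{equation}
Conversely, let $\psi\in\mathfrak K_y$. Since $\scrP Q^{-1}J\psi=J\mm\psi$, formula \eqref{Lift} defines an element of $\kerb_y(D)$, and $\ell\phi=\sp_D((1-\mm)\psi)=\psi$. Thus $\ell:\kerb_y(D)\to\mathfrak K_y$ is a bijection, and it commutes with $T$. The space $\mathfrak K_y$ is finite-dimensional because the poles of its elements have orders at most those of $\mm^{-1}$.

Regard $\mathfrak K_y$, by restriction, as a subspace of the Banach space of continuous functions $\partial D\to\C^k$. On that space define
\begin{equation*}
(\mathfrak P_y\psi)(\sigma)=\frac1{(2\pi i)^2}\oint_{\partial D'}\oint_{\partial D}\frac{\mm(y,\zeta)^{-1}\mm(y,\tau)\psi(\tau)}{(\sigma-\zeta)(\tau-\zeta)}\,d\tau\,d\zeta.
\end{equation*}
This is $\sp_{D'}(\mm^{-1}f)$, where $f$ is the Cauchy integral of $\mm\psi$ over $\partial D$. As $f$ is holomorphic in $D$, we have $\mathfrak P_y\psi\in\mathfrak K_y$. If $\psi\in\mathfrak K_y$, then $f=\mm\psi$ and $\mathfrak P_y\psi=\psi$. So $\mathfrak P_y$ is a projection onto $\mathfrak K_y$, and it is smooth in $y$ in the operator norm. Its ranges therefore form a smooth vector bundle; applying $\mathfrak P_y$ to a basis of $\mathfrak K_{y_0}$ gives a frame near $y_0$. Transport this structure to $\kerb(D)$. Then $T$ and $C$ are smooth, because
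\begin{equation*}
T\psi=\sigma\psi-\frac1{2\pi i}\oint_{\partial D}\psi\,d\zeta,\qquad C\phi=\frac1{2\pi i}\oint_{\partial D}Q^{-1}J\psi\,d\zeta.\qedhere
\end{equation*}
\end{proof}

\section{Linearization}\label{sec-Linearization}

The following theorem gives (ii)$\Rightarrow$(iii). It does not require $\Y$ to be compact.

\begin{theorem}\label{Linearization}
Let $\scrE$ be a meromorphic bundle satisfying \eqref{Agree} for an open set $W\subset\Sigma$. Then \eqref{NormalForm} holds on $\Y\times W$. Moreover, there are regular $R_1:\Ha\to\scrD$ and $R_2:\Ha\to\scrE$ on $\Y\times W$ such that, off $\sing_e(\scrP)$,
\begin{equation}\label{Keldysh}
\scrP_y(\sigma)^{-1}=R_1(y,\sigma)-C(\sigma-T_y)^{-1}R_2(y,\sigma).
\end{equation}
\end{theorem}

\begin{proof}
Let $B=\scrP C(\sigma-T)^{-1}$, that is, $B(y,\sigma)\phi=\scrP_y(\sigma)\phi(\sigma)$. By \eqref{Agree}, $B$ is holomorphic in $W$ for each $y$. Given $(y_0,\sigma_0)$, a small circle about $\sigma_0$ misses $\spec T_y$ for all $y$ near $y_0$, and Cauchy's formula on this circle shows that $B$ is regular. With the $L_j$ of \eqref{LeftInverse} put
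\begin{equation*}
L=\sum_j\sigma^jL_j,\qquad L'=-\sum_jL_jC\sum_{a+b=j-1}\sigma^aT^b,
\end{equation*}
so that $LC+L'(\sigma-T)=1$. Then
\begin{equation*}
G=\begin{bmatrix}\scrP&-B\\L&L'\end{bmatrix}:\scrD\oplus\scrE\to\Ha\oplus\scrE
\end{equation*}
is a regular finite rank perturbation of $\scrP\oplus1$, and
\begin{equation}\label{Column}
G\begin{bmatrix}C\\\sigma-T\end{bmatrix}=\begin{bmatrix}0\\1\end{bmatrix}.
\end{equation}

We claim that $G$ is injective at each $(y,\sigma_0)\in\Y\times W$. Let $(u,\phi)$ be in its kernel and define
\begin{equation*}
\psi(\sigma)=\frac{u-\phi(\sigma)}{\sigma-\sigma_0}\in\Rat(\scrD_y).
\end{equation*}
Then $C\psi=u$ and $(\sigma_0-T)\psi=\phi$. The function $\scrP_y\psi=(\scrP_yu-B\phi)/(\sigma-\sigma_0)$ is holomorphic at $\sigma_0$, since its numerator vanishes there. So the singular part of $\psi$ at $\sigma_0$ lies in $\kerb_{y,\sigma_0}=\scrE_{y,\sigma_0}$. For $\sigma_1\neq\sigma_0$, the operator $\sigma_0-T$ is injective on $\Rat_{\sigma_1}(\scrD_y)$ and bijective on $\scrE_{y,\sigma_1}$, so the singular part of $\psi$ at $\sigma_1$ lies in $\scrE_{y,\sigma_1}$. Hence $\psi\in\scrE_y$. Now \eqref{Column} gives $0=G(u,\phi)=(0,\psi)$, so $u=0$ and $\phi=0$.

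Being an injective Fredholm family, $G$ is a regular isomorphism. By \eqref{Column},
\begin{equation*}
G^{-1}=\begin{bmatrix}R_1&C\\R_2&\sigma-T\end{bmatrix}
\end{equation*}
with regular $R_1$, $R_2$. The identity $\scrP R_1-BR_2=1$ is \eqref{Keldysh}. The rest is the usual passage from a coupling to an equivalence \cite{BGK84}: multiplying on the right by $G^{-1}$ one checks that
\begin{equation*}
\begin{bmatrix}\scrP&0\\0&1\end{bmatrix}=\begin{bmatrix}1&B\\0&1\end{bmatrix}\begin{bmatrix}1&0\\R_2&1\end{bmatrix}\begin{bmatrix}1&0\\0&\sigma-T\end{bmatrix}G.\qedhere
\end{equation*}
\end{proof}

Suppose next that (iii) holds. Then $\scrP$ and $\sigma-T$ have the same index over $\Y\times\Lambda$. Pick $\sigma_*\notin\Lambda$. Since $\Y$ is compact, the singular sets of $\sigma-(1-t)T-t\sigma_*$, $0\leq t\leq1$, stay in a compact set. At $t=1$ this family is invertible over $\Y\times\Lambda$. So the index vanishes, and (iii)$\Rightarrow$(i) is proved.

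\begin{remark}
Under \eqref{GapCondition}, Theorem~\ref{Linearization} applies with $\scrE=\kerb(\Omega)$ and $W=\Omega$. So in the setting of \cite{KM13} the kernel bundle with its endomorphism $T$ determines $\scrP$ up to stable equivalence on all of $\Y\times\Omega$.
\end{remark}

The smooth sections of a completion account for all smooth families of singular parts along $\Lambda$.

\begin{proposition}
Assume \eqref{Standing}, let $\scrE$ be a completion, and let $f$ be a regular section of $\Ha$ near $\Y\times\Lambda$. There is a smooth section $\phi$ of $\scrE$ such that $\scrP^{-1}f-\phi$ extends regularly to a neighborhood of $\Y\times\Lambda$.
\end{proposition}

\begin{proof}
Given $y_0$, let $\Omega\Subset W$ be a union of small discs about the points of $\sing_b(\scrP_{y_0})\cap\Lambda$. For $y$ near $y_0$, the set $\sing_b(\scrP_y)$ misses $\partial\Omega$ and $\Lambda\setminus\Omega$. Then $\phi=\sp_\Omega(\scrP^{-1}f)$ lies in $\kerb_y(\Omega)\subset\scrE_y$ and is smooth by Lemma~\ref{Sections}. The difference $\scrP^{-1}f-\phi$ is regular in $\Omega$ by Cauchy's formula, and both terms are regular near $\Lambda\setminus\Omega$. A partition of unity on $\Y$ finishes the proof.
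\end{proof}

\section{Construction of a completion}\label{sec-Construction}

In this section we assume the hypotheses of Theorem~\ref{Main} and condition (i), and we fix a neighborhood $W_0$ of $\Lambda$. We will modify $\scrP$ by an operator of finite rank so that Theorem~\ref{Gap} applies while the spaces $\kerb_{y,\sigma_0}$ near $\Lambda$ do not change. We begin with a general position statement, which holds equally for $\scrD$.

\begin{lemma}\label{GeneralPosition}
Let $J:\C^n\to\Ha$, $n\geq0$, be smooth and injective over $\Y$, and let $e$ be a smooth section of $\Ha$. There are smooth sections $e_1,\dots,e_r$ such that $[\,J,\ e+\sum a_je_j\,]$ is injective over $\Y$ for almost every $a\in\C^r$.
\end{lemma}

\begin{proof}
Let $d=\dim\Y$. By compactness we can choose the $e_j$ so that at each point their span, modulo the range of $J$, has dimension greater than $d$. Locally there is then a smooth $\lambda:\Ha\to\C^{d+1}$ with $\lambda J=0$ such that the $\lambda e_j$ span $\C^{d+1}$. The pairs $(y,a)$ at which injectivity fails satisfy $\lambda(e+\sum a_je_j)=0$. This equation defines a manifold of real dimension $d+2r-2(d+1)<2r$, whose projection to $\C^r$ has measure zero.
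\end{proof}

The next lemma makes $\scrP$ invertible along $\Lambda$ by a perturbation that is not yet holomorphic.

\begin{lemma}\label{Trivialize}
There are smooth homomorphisms $J:\C^n\to\Ha$ and $\ell:\scrD\to\C^k$ over $\Y$, with $J$ injective, and a matrix function $\rho\in C_c^\infty(\Y\times\C;\C^{n\times k})$, such that $\scrP+J\rho\ell$ is bijective at every point of $\Y\times\Lambda$.
\end{lemma}

\begin{proof}
Let $Z=\Y\times\Lambda$ and take a transversal $J$ depending only on $y$. Transversality is an open condition and needs to be checked only on the compact set $Z\cap\sing_e(\scrP)$. So by Lemma~\ref{GeneralPosition} we can perturb the columns of $J$ one at a time to make $J$ injective. The same lemma lets us append any number of columns and keep injectivity. By (i), \eqref{KFact} and \eqref{Enlarge}, we may therefore assume that there is a continuous isomorphism $M':V\to\C^n$ over $Z$ equal to $M$ outside a compact set $Z_0$.

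As $J$ is injective, we can identify $V$ with the bundle of those $u\in\scrD$ for which $\scrP u$ lies in the range of $J$. Then $\scrP=JM$ on $V$. By the Hahn--Banach theorem and compactness there is a smooth $\ell:\scrD\to\C^k$, depending only on $y$, that is injective on $V$ over a neighborhood of $Z_0$ in $Z$. Composing $M'-M$ with a continuous left inverse of $\ell|_V$ gives a continuous, compactly supported matrix function $\rho$ on $Z$ with $M'=M+\rho\ell$ on $V$. If $(\scrP+J\rho\ell)u=0$, then $u\in V$ and $JM'u=0$, so $u=0$. Thus $\scrP+J\rho\ell$ is bijective on $Z$.

Now regard the matrix $\rho$ as an additional parameter. Then $\scrP+J\rho\ell$ is a Fredholm family over $\Y\times\Sigma\times\C^{n\times k}$, and its singular set is closed. Consequently,
\begin{equation}\label{Open}
\parbox{310pt}{bijectivity of $\scrP+J\rho\ell$ over a compact subset of $\Y\times\Sigma$ persists under uniformly small changes of the continuous function $\rho$.}
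\end{equation}
We may thus extend $\rho$ continuously to $\Y\times\C$ with compact support and replace it by a smooth approximation supported in a fixed compact set.
\end{proof}

Since $\Y$ is compact, $\scrP+J\rho\ell$ is bijective over $\Y\times W_1$ for some open set $W_1\neq\C$ with $\Lambda\subset W_1\subset W_0\cap\Sigma$. Let $D$ be a closed disc meeting $\Lambda$ such that $\supp\rho\subset\Y\times D$. Then
\begin{equation}\label{FarAway}
\scrP\text{ is bijective over }\Y\times(W_1\setminus D).
\end{equation}
Choose an open set $\Omega\Subset W_1$ with smooth boundary that contains $\Lambda\cap D$, and put
\begin{equation*}
\Gamma=\partial\Omega,\qquad\Lambda_0=\Lambda\cap\overline\Omega.
\end{equation*}
If $\Lambda$ is unbounded, $\Gamma$ may have to meet $\Lambda$, but it does so only outside $D$.

\begin{lemma}\label{Polynomial}
There is a monic polynomial $p_y(\sigma)$ with coefficients in $C^\infty(\Y)$, whose zeros lie in a compact subset of $\Omega$, such that $p\scrP^{-1}$ extends to a regular homomorphism $R$ near $\Y\times\Lambda_0$.
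\end{lemma}

\begin{proof}
Let $(y_0,\sigma_0)\in\sing_e(\scrP)\cap(\Y\times\Lambda_0)$. By \eqref{FarAway}, $\sigma_0\in\Omega$. Near this point $(\det\mm)\scrP^{-1}$ extends regularly, by \eqref{Woodbury}. Since $\sing_b(\scrP_{y_0})$ is discrete, there are a small disc $D_0\Subset\Omega$ centered at $\sigma_0$ and a connected neighborhood $U$ of $y_0$ such that $\det\mm\neq0$ on $U\times\partial D_0$. For $y\in U$ the number $\nu$ of zeros of $\det\mm(y,\cdot)$ in $D_0$ is constant. Their power sums are contour integrals over $\partial D_0$, hence smooth in $y$. So the monic polynomial with these zeros,
\begin{equation*}
(\sigma-\sigma_0)^\nu+\sum_{j=1}^\nu c_j(y)(\sigma-\sigma_0)^{\nu-j},
\end{equation*}
has smooth coefficients. By Cauchy's formula its quotient by $\det\mm$ is regular in $U\times D_0$.

Take $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $y_0$, and replace $c_j$ by $\chi^jc_j$. The new polynomial is defined for all $y\in\Y$. Its zeros are the old ones contracted toward $\sigma_0$ by the factor $\chi$, so they stay in $D_0$. Its product with $\scrP^{-1}$ extends regularly near $(y_0,\sigma_0)$. Finitely many such neighborhoods cover $\sing_e(\scrP)\cap(\Y\times\Lambda_0)$, and we let $p$ be the product of the corresponding polynomials. The local extensions agree because the complement of $\sing_e(\scrP)$ is dense.
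\end{proof}

The compact set $\Gamma\cap D$ is disjoint from $\Lambda_0$ and from the zeros of all the $p_y$. Choose $\theta\in C_c^\infty(\C)$ equal to $1$ on $\Gamma\cap D$ and vanishing near $\Lambda_0$ and near those zeros. Then $g=\theta\rho/p$ is smooth and compactly supported, and
\begin{equation}\label{gProperties}
pg=\rho\ \text{ on }\Y\times\Gamma,\qquad g=0\ \text{ near }\Y\times\Lambda_0.
\end{equation}
We approximate $g$ by the argument of Hartogs and Rosenthal \cite{HR31}.

\begin{lemma}\label{Approximation}
On $\Y\times(\Lambda_0\cup\Gamma)$, $g$ is a uniform limit of finite sums
\begin{equation*}
h(y,\sigma)=\sum_j\frac{h_j(y)}{\sigma-\zeta_j},\qquad h_j\in C^\infty(\Y;\C^{n\times k}),
\end{equation*}
in which the points $\zeta_j\notin\Lambda_0\cup\Gamma$ do not depend on $y$.
\end{lemma}

\begin{proof}
By the Cauchy--Pompeiu formula,
\begin{equation*}
g(y,\sigma)=\frac1\pi\int_{\supp\theta}\frac{\partial_{\bar\zeta}g(y,\zeta)}{\sigma-\zeta}\,dA(\zeta).
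\end{equation*}
The integral of $|\sigma-\zeta|^{-1}$ over a set of area $\delta$ is at most $2\sqrt{\pi\delta}$, and $\Gamma$ has area zero. Removing a thin open neighborhood of $\Gamma$ from the domain of integration therefore changes the right-hand side by a uniformly small amount. What remains of the domain is compact and disjoint from $\Lambda_0\cup\Gamma$. The Riemann sums of the remaining integral have the required form and converge uniformly on $\Y\times(\Lambda_0\cup\Gamma)$.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{Main}]
By \eqref{gProperties}, \eqref{Open} and Lemma~\ref{Approximation}, we can choose $h$ so close to $g$ that
\begin{enumerate}
\item[(1)] $\scrP+pJh\ell$ is bijective over $\Y\times\Gamma$;
\item[(2)] the matrix $1+h\ell RJ$ is invertible over $\Y\times\Lambda_0$.
\end{enumerate}
Here we use that $\Gamma\subset W_1$, and that the matrix function $\ell RJ$ is bounded on $\Y\times\Lambda_0$ and independent of $h$.

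Let $q(\sigma)=\prod_j(\sigma-\zeta_j)$, and let $\Pi$ be a smooth projection of $\Ha$ onto the range of $J$, depending only on $y$. Define
\begin{equation*}
\widetilde\scrP=\big(1+(q-1)\Pi\big)(\scrP+pJh\ell)=\scrP+(q-1)\Pi\scrP+pJ(qh)\ell.
\end{equation*}
Since $qh$ is a polynomial in $\sigma$, the second expression shows that $\widetilde\scrP$ is a regular finite rank perturbation of $\scrP$ on all of $\Y\times\Sigma$. The factor $1+(q-1)\Pi$ is invertible where $q\neq0$, in particular over $\Lambda_0\cup\Gamma$. So by (1), $\widetilde\scrP$ is bijective over $\Y\times\Gamma$. Its singular set in $\Y\times\Omega$ is thus compact, with compact projection $\Xi\subset\Omega$. By Theorem~\ref{Gap}, applied to $\widetilde\scrP$, the kernel spaces of $\widetilde\scrP$ in $\Omega$ form a meromorphic bundle $\scrE$ with polar set in $\Y\times\Xi$.

Near $\Y\times\Lambda_0$ we have $R\scrP=p$, and therefore
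\begin{equation*}
\widetilde\scrP=\big(1+(q-1)\Pi\big)(1+Jh\ell R)\,\scrP.
\end{equation*}
By (2) and \eqref{Woodbury}, the two factors in front of $\scrP$ are regular isomorphisms over $\Y\times W_2$ for some open set $W_2$ with $\Lambda_0\subset W_2\subset\Sigma$. So for $\sigma_0\in W_2$, the function $\widetilde\scrP_y\phi$ is holomorphic at $\sigma_0$ if and only if $\scrP_y\phi$ is. Hence $\scrE_{y,\sigma_0}=\kerb_{y,\sigma_0}$ for $\sigma_0\in W_2\cap\Omega$. For $\sigma_0\in W_1\setminus(D\cup\Xi)$ both spaces are zero, by \eqref{FarAway}. The open set
\begin{equation*}
W=(W_2\cap\Omega)\cup\big(W_1\setminus(D\cup\Xi)\big)
\end{equation*}
contains $\Lambda$, because $\Lambda\cap D$ and $\Xi$ are contained in $\Omega$. So $\scrE$ is a completion, and its poles lie in $W_0$.

It remains to make the bundle trivial. The set $\Lambda\cup\Xi\subset W_1$ is closed and nonempty, while $W_1\neq\C$ is open. Since $\C$ is connected, there is a point $\sigma_*\in W_1\setminus(\Lambda\cup\Xi)$. By Lemma~\ref{GeneralPosition}, $\scrD$ has trivial subbundles of every rank. So it has a smooth subbundle $\scrE'$ of finite rank such that $\scrE\oplus\scrE'$ is trivial. The spaces $\scrE_y\oplus(\sigma-\sigma_*)^{-1}\scrE'_y$ form a trivial meromorphic bundle with poles in $W_0$ that satisfies \eqref{Agree} on $W\setminus\set{\sigma_*}$. By Theorem~\ref{Linearization} this bundle also serves in (iii). The proof of Theorem~\ref{Main} is complete.
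\end{proof}

\section{The trace bundle of a wedge operator}\label{sec-TraceWedge}

Let the boundary $\N$ of a manifold $\M$ be the total space of a fibration $\wp:\N\to\Y$. We assume that $\Y$ and the fibers $\Z_y$ are closed manifolds and that $\Y$ is connected. Fix a collar $[0,1)\times\N$ with coordinate $x$, and on it identify two given vector bundles $E,F\to\M$ with pull-backs from $\N$. Let $A=x^{-m}P\in x^{-m}\Diff^m_e(\M;E,F)$, so that $P$ has the local form \eqref{LocalP}. We assume that $A$ is $w$-elliptic. On the boundary this means that the edge symbol
\begin{equation}\label{Symbol}
\sum_{k+|\alpha|+|\beta|=m}a_{k\alpha\beta}(0,y,z)\xi^k\eta^\alpha\zeta^\beta
\end{equation}
is invertible for real $(\xi,\eta,\zeta)\neq0$. With the collar fixed, \eqref{Symbol} is well defined on $\R\oplus\wp^*T^*\Y\oplus T^*(\N/\Y)$, the last summand being the cotangent bundle of the fibers.

The spaces $\scrD_y=C^\infty(\Z_y;E)$ and $\Ha_y=C^\infty(\Z_y;F)$ form bundles in the sense of Section~\ref{sec-SetUp}, and the indicial family \eqref{Indicial} is a regular homomorphism over $\Y\times\C$. Let $\trb_{y,\sigma_0}$ be the space of solutions of $\scrP_y(xD_x)u=0$ on $\R_+\times\Z_y$ that are finite sums
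\begin{equation}\label{Terms}
u=x^{i\sigma_0}\sum_ja_j\log^jx,\qquad a_j\in\scrD_y.
\end{equation}

\begin{theorem}\label{Trace}
Let $A$ be $w$-elliptic, let $\dim\Z_y>0$, and let $\gamma\in\R$ and $\eps>0$ be arbitrary. There is a trivial smooth vector bundle $\widehat\trb\to\Y$ of finite rank, whose fibers consist of finite sums of sections of the form \eqref{Terms}, with the following properties.
\begin{enumerate}
\item[(a)] A section of $\widehat\trb$ is smooth if and only if it is smooth as a section of $E$ over $\R_+\times\N$.
\item[(b)] The operator $xD_x$ is a smooth endomorphism of $\widehat\trb$, with eigenvalues in $\gamma-m-\eps<\Im\sigma<\gamma+\eps$.
\item[(c)] If $y\in\Y$ and $\gamma-m\leq\Im\sigma_0\leq\gamma$, then the generalized eigenspace of $xD_x$ in $\widehat\trb_y$ at $\sigma_0$ is $\trb_{y,\sigma_0}$.
\end{enumerate}
\end{theorem}

When the lines $\Im\sigma=\gamma$ and $\Im\sigma=\gamma-m$ carry no indicial roots, the trace bundle of \cite[Theorem~6.3]{KM13} is the spectral subbundle of $\widehat\trb$ belonging to the open strip. The theorem rests on the following fact, in which $\Lambda=\set{\sigma:\gamma-m\leq\Im\sigma\leq\gamma}$.

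\begin{proposition}\label{Vanishing}
The indicial family of a $w$-elliptic operator is a Fredholm family satisfying \eqref{Standing}, and $\ind_{\Y\times\Lambda}\scrP=0$.
\end{proposition}

\begin{proof}
Let $\set{\chi_\nu}$ be a finite partition of unity on $\N$ subordinate to charts in which $P$ has the form \eqref{LocalP}, with coefficients $a^\nu_{k\alpha\beta}$. For $\eta\in T_y^*\Y$ put
\begin{equation*}
\scrP_y(\sigma,\eta)=\scrP_y(\sigma)+\sum_\nu\chi_\nu\sum_{\substack{k+|\alpha|+|\beta|=m\\\alpha\neq0}}a^\nu_{k\alpha\beta}(0,y,z)\sigma^k\eta^\alpha D_z^\beta.
\end{equation*}
These are differential operators on $\Z_y$, and $\scrP_y(\sigma,0)=\scrP_y(\sigma)$. Their principal symbol with parameter $(\xi,\eta)=(\Re\sigma,\eta)$ is \eqref{Symbol}, while $\Im\sigma$ enters only in terms of lower order. An operator on a closed manifold that is elliptic with parameter is invertible for large values of the parameter, uniformly in compact families \cite[\S9]{Shu01}. So there is $c$ such that
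\begin{equation}\label{LargeParameter}
\scrP_y(\sigma,\eta)\text{ is bijective if }y\in\Y,\ \sigma\in\Lambda,\ |\Re\sigma|+|\eta|\geq c.
\end{equation}
In particular all the $\scrP_y(\sigma,\eta)$ are elliptic of index $0$. Near a given point, adding a fixed smoothing operator of finite rank makes them invertible from $H^m$ to $L^2$. By elliptic regularity they are then invertible from $H^{s+m}$ to $H^s$ for every $s\geq0$, with inverses that are smooth in norm. Hence they form a Fredholm family as in Definition~\ref{Fredholm}. By \eqref{LargeParameter} and the connectedness of $\C$, condition \eqref{Standing} holds.

Let $v$ be a smooth $1$-form on $\Y$ and consider $\scrP_y^t(\sigma)=\scrP_y(\sigma,tv(y))$ for $t\geq0$. By \eqref{LargeParameter}, the singular sets in $\Y\times\Lambda$ stay in a compact set, so all the $\scrP^t$ have the same index as $\scrP$. Let $d=\dim\Y$.

If $d$ is odd, then $\Y$ has Euler characteristic zero, and we can take $v$ without zeros. For large $t$ the family $\scrP^t$ is bijective over all of $\Y\times\Lambda$, so the index vanishes.

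If $d$ is even, take $v$ with finitely many zeros, and let $O$ be a union of disjoint open coordinate balls about them. (For $d=0$ let $O=\Y$.) For large $t$, the singular set of $\scrP^t$ in $\Y\times\Lambda$ lies in $O\times\Lambda$. So the index is in the image of $K_c(O\times\Lambda)$. This group is a sum of copies of
\begin{equation*}
K_c(\R^{d+1}\times[0,1])=K_c(\R^{d+1}),
\end{equation*}
which is zero by Bott periodicity because $d+1$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trace}]
By Proposition~\ref{Vanishing} and Theorem~\ref{Main} there is a trivial completion $\scrE$ along $\Lambda$ with poles in the open $\eps$-neighborhood of $\Lambda$. As in \cite[Section~6]{KM13}, we pass to functions of $x$ by means of
\begin{equation*}
S\phi=\frac1{2\pi i}\oint x^{i\sigma}\phi(\sigma)\,d\sigma,\qquad\phi\in\Rat(\scrD_y),
\end{equation*}
the integral being taken around all poles. The map $S$ is injective, takes $\Rat_{\sigma_0}(\scrD_y)$ onto the space of all sums \eqref{Terms}, and satisfies $xD_xS=ST$. For $\phi\in\Rat_{\sigma_0}(\scrD_y)$, the function $\scrP_y(xD_x)S\phi$ is the corresponding transform of the singular part of $\scrP_y\phi$. Hence $S\kerb_{y,\sigma_0}=\trb_{y,\sigma_0}$. Put $\widehat\trb_y=S\scrE_y$, with the smooth structure of $\scrE$. Then (b) and (c) hold. Property (a) follows from Lemma~\ref{Sections} and the identities
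\begin{equation*}
S\phi=Cx^{iT}\phi,\qquad CT^j\phi=(xD_x)^jS\phi\big|_{x=1}.\qedhere
\end{equation*}
\end{proof}

If $\dim\Z_y=0$, then $\scrP$ is a matrix polynomial with invertible leading coefficient. In that case Theorem~\ref{Gap} applies with $\Omega=\C$, and $\kerb(\C)$ is itself a completion.

\section{Example}\label{sec-Example}

Let $\Y=\R/\ZZ$, $\Z=\R/2\pi\ZZ$ and $\M=[0,1)\times\Y\times\Z$. Let $E$ be the line bundle whose sections are the functions that are $2\pi$-periodic in $z$ and satisfy $u(x,y+1,z)=e^{-iz}u(x,y,z)$. Both $D_y$ and $D_z+y$ act on these sections, and
\begin{equation*}
A=x^{-2}\big((xD_x)^2+(xD_y)^2+(D_z+y)^2\big)
\end{equation*}
is $w$-elliptic. Its indicial family $\scrP_y(\sigma)=\sigma^2+(D_z+y)^2$ has the roots $\pm i(k+y)$, $k\in\ZZ$. If $\gamma:\Y\to\R$ is continuous, then $\gamma(y)-y$ takes an integer value for some real $y$. So the gap hypothesis fails for every weight, constant or not. Theorem~\ref{Trace} applies for every $\gamma\in\R$.

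The auxiliary terms of a completion cannot all be solutions. To see this, let $\scrE$ be a meromorphic bundle with $\scrE_y\subset\kerb_y(\C)$ for all $y$, and pull it back to $\R$. Let $\pi_k$ be the projection onto the Fourier mode $e^{ikz}$. For $2y\notin\ZZ$ the roots are distinct and simple, so $\scrE_y$ is spanned by some of the functions $e^{ikz}/(\sigma\mp i(k+y))$ and is invariant under each $\pi_k$. Restriction to a large circle in the $\sigma$-plane embeds $\scrE$ as a smooth subbundle of a trivial bundle on which $\pi_k$ acts continuously. Hence $\scrE_y$ is invariant under $\pi_k$ for all $y$, and the rank $r_k$ of $\pi_k$ on $\scrE_y$ does not depend on $y$. Periodicity gives $r_k=r_{k+1}$. Since $\scrE$ has finite rank, all $r_k$ vanish, and so $\scrE=0$.

Nor can smoothness be improved to real analyticity, although $A$ is analytic. For a completion along a strip and a suitable $k$, the function $\det(i(k+y)-T_y)$ vanishes on an interval. If $T$ were real analytic, this function would vanish for all $y\in\R$. That is impossible, because the eigenvalues of $T$ are bounded.

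Finally, the obstruction in Theorem~\ref{Main} does occur. On the same bundles take the family $\sigma-i(D_z+y)$, which satisfies \eqref{Standing} for every closed horizontal strip $\Lambda$. Suppose that it had a completion, and fix a horizontal line in $\Lambda$. Near this line the eigenvalues of $T_y$ would be simple and equal to the numbers $i(k+y)$. The number of eigenvalues above the line would then increase by one as $y$ goes once around $\Y$, which is absurd. So this family has no completion, and its index is not zero. By Proposition~\ref{Vanishing}, it is not the indicial family of any $w$-elliptic operator.

\end{document}
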